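\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{algorithm}[theo]{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Tur\'an densities of locally sparse $3$-graphs via Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it Tur\'an density} $\pi(F)$ of a hypergraph $F$ is the limiting maximum edge density of a hypergraph with no copy of $F$. For graphs it is determined by the chromatic number, so the colouring theorems of Kim and Johansson bound the Tur\'an density of every graph of maximum degree $d$ without short cycles. No such formula is known for hypergraphs. We prove that every $3$-graph $F$ of maximum degree $d$ and girth at least $7$ nevertheless satisfies $\pi(F)\le 1-\Omega(\ln d/d)$, however many vertices it has. This is best possible up to the constant, even for arbitrarily large girth, and the logarithm cannot be gained if triangles are allowed. More precisely, we show that $F$ has a homomorphism to every $3$-graph $G$ whose Lagrangian satisfies $3!\lambda(G)\ge 1-\beta\ln d/d$, where $\beta>0$ is absolute. No assumption is made on the codegrees of $G$.
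\end{abstract}

\section{Notations and definitions}

An {\em $r$-graph} $G$ is a family of $r$-subsets, called edges, of a finite vertex set $V(G)$. We write $xyz$ for the edge $\{x,y,z\}$, and $\Gamma(v)$ for the set of other vertices that share an edge with $v$. A {\em cycle} of length $k\ge2$ consists of distinct vertices $v_1,\dots,v_k$ and distinct edges $e_1,\dots,e_k$ with $v_i,v_{i+1}\in e_i$, indices modulo $k$. Paths are defined in the same way. The {\em girth} is the least length of a cycle. A {\em homomorphism} from $F$ to $G$ is a map $V(F)\to V(G)$ that takes edges to edges, and we write $F\to G$ if there is one. Let $K^r_m$ be the complete $r$-graph on $m$ vertices.

Let $ex(n,F)$ be the largest size of an $r$-graph on $n$ vertices with no copy of $F$, and let $\pi(F)=\lim_{n\to\infty} ex(n,F)/\binom nr$.

\begin{defi}
For an $r$-graph $G$, put $\lambda(G,\vec x)=\sum_{e\in G}\prod_{i\in e}x_i$. The {\em Lagrangian} $\lambda(G)$ is the maximum of $\lambda(G,\vec x)$ over all probability vectors $\vec x$ on $V(G)$. A vector attaining it is an {\em optimum weight vector}.
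\end{defi}

Lagrangians have been used to solve the Tur\'an problem for the extensions of many particular sparse hypergraphs; see Hefetz and Keevash \cite{HK}, Brandt, Irwin and Jiang \cite{BIJ}, and Norin and Yepremyan \cite{NY}. Jiang, Peng and Wu \cite{JPW} did this for $3$-uniform matchings and for $3$- and $4$-uniform linear stars. These results show that a large Lagrangian forces a sparse hypergraph of a given shape. Here we ask what can be deduced from sparseness alone: how large can $\pi(F)$ be if $F$ has maximum degree $d$ and no short cycles? (For $r$-partite $F$, where $\pi(F)=0$, the effect of sparseness on $ex(n,F)$ is studied in \cite{FSSTZ}.)

For graphs the answer is $1-\Theta(\ln d/d)$. This follows from the Erd\H{o}s--Stone--Simonovits formula $\pi(F)=1-1/(\chi(F)-1)$, the upper bounds on $\chi(F)$ of Kim \cite{Kim} and Johansson \cite{Joh}, and a construction of Bollob\'as \cite{Bol}.

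For $3$-graphs, the local lemma gives $\pi(F)\le 1-1/(12d)$; see Sanitt and Talbot \cite{ST} for related bounds of the same order. This order is correct when triangles are allowed. Indeed, adding a new vertex to each edge of $K^2_{d+1}$ produces a linear $3$-graph of maximum degree $d$ and Tur\'an density $(1-1/d)(1-2/d)$, by a theorem of Mubayi \cite{Mub}. To our knowledge, no better order was known under any fixed lower bound on the girth. We determine the correct order for every girth bound $g\ge7$.

\begin{theo}\label{main}
There are constants $\beta>0$ and $d_0$ such that the following hold for $d\ge d_0$.

{\rm (a)} Every $3$-graph $F$ of maximum degree at most $d$ and girth at least $7$ satisfies $\pi(F)\le 1-\beta\ln d/d$.

{\rm (b)} For every $g$, some $3$-graph $F$ of maximum degree at most $d$ and girth at least $g$ satisfies $\pi(F)\ge 1-7\ln d/d$.
\end{theo}

Part (a) is a consequence of the following statement about Lagrangians.

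\begin{theo}\label{hom}
There are constants $\beta>0$ and $d_0$ such that the following holds for $d\ge d_0$. If $F$ is a $3$-graph of maximum degree at most $d$ and girth at least $7$, and $G$ is a $3$-graph with $3!\lambda(G)\ge 1-\beta\ln d/d$, then $F\to G$.
\end{theo}

Two choices of $G$ give known results. For $G=K^3_m$ we obtain the bound $O(d/\ln d)$ of Kim and Johansson, for graphs of girth at least $7$. If $G$ consists of all triples that do not lie inside one of $k$ large equal parts, we obtain the bound $\chi(F)=O(\sqrt{d/\ln d})$ of Frieze and Mubayi \cite{FM}, again for girth at least $7$; see also \cite{Ili}. To bound $\pi(F)$ one has to treat every $G$.

The closest general result that we know is due to Delcourt and Postle \cite{DP}; see also Kang and Kelly \cite{KK} for constraints on pairs. It gains a logarithm for arbitrary systems of forbidden configurations, provided that these have polynomially small codegrees. In our setting that hypothesis fails: a pair of vertices of $G$ may form a non-edge with a constant proportion of all vertices. One edge of $F$ can then remove a constant proportion of the images available to a vertex. The set of available images is not concentrated in size, and it may become empty. Nor can we forbid all such pairs, since there may be polynomially many times more of them than we can afford.

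Our proof uses the semi-random method \cite{AKPSS,Kim}, with weights on the colours as in \cite{Joh,FM}. We add two devices to handle large codegrees. First, a large removal is compensated by a rescaling that keeps the total weight fixed and does not increase any expected weight (Lemma \ref{rescale}). Second, a colour loses weight at a vertex when using it would remove too much weight at a neighbour. These devices are reminiscent of Sinkhorn scaling and of belief propagation, respectively.

\section{Preliminaries}

We use two standard facts. The second is a form of the invariance of Tur\'an densities under blowups.

\begin{fact}[\cite{FR}]\label{KKT}
If $\vec x$ is an optimum weight vector of an $r$-graph $G$ and $x_i>0$, then $\partial\lambda(G,\vec x)/\partial x_i=r\lambda(G)$.
\end{fact}

\begin{fact}[\cite{BS}, see also \cite{Kee}]\label{blowup}
For every $r$-graph $F$ with at least one edge, $\pi(F)=\sup\{r!\lambda(G): F\not\to G\}$.
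\end{fact}

The next lemma collects the inequalities of Chernoff and Azuma and the local lemma.

\begin{lemma}[see \cite{AS}]\label{tools}
{\rm (a)} Let $X$ be a sum of independent random variables with values in $[0,M]$, and let $\E X\le m$. Then $\PP(X\ge(1+\gamma)m)\le\exp(-\gamma^2m/(3M))$ for $0<\gamma\le1$, and $\PP(X\ge z)\le(3m/z)^{z/M}$ for $z>0$.

{\rm (b)} A martingale with $n$ steps, each of size at most $M$, moves by at least $z$ with probability at most $2\exp(-z^2/(2nM^2))$.

{\rm (c)} Suppose each of finitely many events has probability at most $q$ and is mutually independent of all but at most $k$ of the others, where $k\ge1$ and $4qk\le1$. Then with positive probability none of them occurs.
\end{lemma}

For a function $w$ on a finite set $\Omega$ and $A\subseteq\Omega$, we write $w(A)=\sum_{c\in A}w(c)$. Inequalities between functions are pointwise. We first replace $G$ by a palette of polynomial size.

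\begin{lemma}\label{palette}
Fix $\beta>0$, let $d$ be large, and let $p=2\beta\ln d/d$. Let $G$ be a $3$-graph with $3!\lambda(G)\ge1-p/2$. Then there are a set $\Omega$ of size $d^3$ and a map $\varphi:\Omega\to V(G)$ such that, for every $a\in\Omega$, at most $p|\Omega|^2$ pairs $(b,c)\in\Omega^2$ satisfy $\{\varphi(a),\varphi(b),\varphi(c)\}\notin G$.
\end{lemma}

\begin{proof}
Let $N=d^3$, and choose the $N$ values of $\varphi$ independently according to an optimum weight vector. Fix $a$ and condition on $\varphi(a)$. If $a,b,c$ are distinct, then by Fact \ref{KKT} their images form an edge with probability $6\lambda(G)$. So the proportion of pairs in question has mean at most $p/2+3/N$. Each other value of $\varphi$ affects it by at most $2/N$. By Lemma \ref{tools}(b), it exceeds $p$ with probability at most $2\exp(-Np^2/128)<1/N$. Take a union bound over $a$.
\end{proof}

If we delete a random set from a distribution and renormalize, some expected weights may increase. The next lemma shows that a small adjustment made in advance prevents this.

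\begin{lemma}\label{rescale}
Let $w:\Omega\to[0,\infty)$ satisfy $0.9\le w(\Omega)\le1.1$. Let $H$ be a random subset of $\Omega$ with $\PP(c\in H)\le q\le1/100$ for all $c$. Then we can assign to every $A\subseteq\Omega$ a function $w^A:\Omega\to[0,\infty)$ vanishing on $A$, so that

{\rm (a)} $\E\, w^H\le w$;

{\rm (b)} $w^A\le3w$ and $w^A\le\exp(3w(A)+2q)\,w$;

{\rm (c)} $w^{A\cup A'}\le(1+3w(A'))\,w^A$;

{\rm (d)} $w^A(\Omega)=w(\Omega)$ whenever $w(A)\le1/4$.
\end{lemma}

\begin{proof}
Let $m=w(\Omega)$. For a probability vector $\nu$ on $\Omega$, put
$$n_\nu(A)=\max\{\nu(\Omega\setminus A),1/2\},\qquad \rho_\nu(c)=\E\,\frac{\one[c\notin H]}{n_\nu(H)}\ge1-q.$$
The map taking $\nu$ to the probability vector proportional to $w/\rho_\nu$ is continuous. By Brouwer's theorem it has a fixed point $\nu$. Thus $\nu\rho_\nu=zw/m$ for some $z>0$. Summing over $\Omega$ gives $z=\E[\nu(\Omega\setminus H)/n_\nu(H)]\le1$. Hence $m\nu\le w/(1-q)$, and in particular $2\nu\le3w$.

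Define $w^A=m\nu\one_{\Omega\setminus A}/n_\nu(A)$. Then $\E\,w^H=zw$, which gives (a). Since $n_\nu(A)\le n_\nu(A\cup A')+\nu(A')$ and $n_\nu\ge1/2$, we get (c). We have $w^A\le2m\nu\le3w$. The other half of (b) follows from (c) and $w^\emptyset=m\nu\le\exp(2q)w$. Finally, $w(A)\le1/4$ implies $\nu(A)\le3/8$, which gives (d).
\end{proof}

\section{Homomorphisms to $3$-graphs of large Lagrangian}

In this section we prove Theorem \ref{hom}. All inequalities are asserted for $d$ larger than an absolute constant. Put
$$\theta=\frac1{20000},\qquad\beta=\theta^3,\qquad p=\frac{2\beta\ln d}{d},\qquad D=d^{2\theta}=d^{1/10000},$$
$$\alpha=D^{-100}=d^{-0.01},\qquad\eta=D^{-500},\qquad\kappa=D^{-1000}=d^{-0.1},\qquad\xi=D^{-1900}=d^{-0.19}.$$
There will be $t^*=\lceil100\alpha^{-1}\ln D\rceil$ rounds. For $0\le t\le t^*$ let
$$h_t=16pd\,(1-\alpha/10)^t,\qquad S_t=\alpha\sum_{i<t}h_i.$$
Since $S_t\le160pd$, we have
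\begin{equation}\label{param}
D^{-11}\le(1-\alpha/10)^{t^*}\le D^{-10},\qquad D^{-11}\le h_t\le\ln d,\qquad\exp(S_t/\theta)\le D^{1/100}.
\end{equation}

Take $\Omega$ and $\varphi$ from Lemma \ref{palette}. We call the elements of $\Omega$ {\em colours}, and let $\mu$ be the uniform probability measure on $\Omega$. A triple $(a,b,c)\in\Omega^3$ is {\em bad} if $\{\varphi(a),\varphi(b),\varphi(c)\}\notin G$. It suffices to colour $V(F)$ so that no edge receives a bad triple.

Let $K(a,b)$ be the set of $c$ such that $(a,b,c)$ is bad. Thus $\sum_b\mu(b)\mu(K(a,b))\le p$ for every $a$. A pair $ab$, possibly with $a=b$, is {\em heavy} if $\mu(K(a,b))>d^{-0.7}$, and {\em light} otherwise. It is {\em critical} if $\mu(K(a,b))>\kappa$. Let $C(a)$ be the set of $b$ such that $ab$ is critical. By Markov's inequality,
\begin{equation}\label{markov}
\mu(\{b:ab\mbox{ is heavy}\})\le pd^{0.7}\le\kappa,\qquad\mu(C(a))\le p/\kappa\le d^{-0.7}.
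\end{equation}
Put $K'(a,c)=\{b\in K(a,c):ab\mbox{ is heavy}\}$ if $ac$ is critical, and $K'(a,c)=K(a,c)$ otherwise. In both cases $\mu(K'(a,c))\le\kappa$.

\subsection{Good states}

A {\em state} consists of a set $U\subseteq V(F)$ of uncoloured vertices, a colouring of $V(F)\setminus U$, and, for each $v\in U$, a {\em weight function} $w_v:\Omega\to[0,\infty)$ and a {\em load} $\ell_v\ge0$. A vertex $v\in U$ is {\em closed} if $\ell_v\ge0.3\,\theta\ln d$.

An edge is {\em fresh}, {\em marked} or {\em finished} if it has exactly $0$, $1$ or $2$ coloured vertices, respectively. Fresh and marked edges are called {\em open}. {\em Whenever we write a marked edge as $e=vxy$, its coloured vertex is $x$ and the colour of $x$ is $a$.}

For $v\in U$ and an edge $e=vxy$, define
$$\psi_{e,v}(c)=\begin{cases}\max\{0,\,1-w_y(K(a,c))/\theta\}&\mbox{if $e$ is marked and }c\in C(a),\\ 1&\mbox{otherwise.}\end{cases}$$
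So $\psi_{e,v}(c)$ is small when using $c$ at $v$ would remove much weight at $y$. Put $\Psi_v=\prod_{e\ni v}\psi_{e,v}$ and $\bar w_{e,v}=w_v/\psi_{e,v}$, with the convention $0/0=0$. Finally, define
$$g_{e,v}(c)=\begin{cases}4\displaystyle\sum_{a,b:\ (a,b,c)\text{ bad}}(w_x+\mu)(a)\,(w_y+\mu)(b)&\mbox{if $e$ is fresh,}\\[3ex]
\kappa\one[c\in C(a)]+\bar w_{e,y}(K'(a,c))&\mbox{if $e$ is marked,}\\[1ex]
0&\mbox{if $e$ is finished.}\end{cases}$$

\begin{defi}
A state is {\em $t$-good} if no fully coloured edge is bad, and the following hold for all $v\in U$ and $c\in\Omega$.
\begin{itemize}
\item[(G1)] If $vxy$ is finished and $x,y$ have colours $a,b$, then $w_v(K(a,b))=0$.
\item[(G2)] $1-2t\xi-D^{-1}\mu(\{b:w_v(b)=0\})\le w_v(\Omega)\le1+t\xi$.
\item[(G3)] $w_v(c)\le\exp(3\ell_v+5S_t/\theta)\,\Psi_v(c)\,\mu(c)$, and $\Psi_v(c)\ge1/(2D^2)$ if $w_v(c)>0$.
\item[(G4)] $\ell_v\le0.3\,\theta\ln d+1+2S_t$.
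\item[(G5)] $\sum_{e\ni v}g_{e,v}(c)\le h_t$.
\item[(G6)] $\sum_{y\in\Gamma(v)\cap U}\exp(\ell_y/\theta)\le2d\,(1-\alpha/10)^t\exp(2S_t/\theta)$.
\end{itemize}
\end{defi}

\begin{fact}\label{basic}
In a $t$-good state with $t\le t^*$, every $v\in U$ satisfies the following.

{\rm (a)} $0.9\le w_v(\Omega)\le1.1$. For every $e\ni v$ we have $w_v\le\bar w_{e,v}\le D\mu$ and $g_{e,v}\le2D\kappa$.

{\rm (b)} At most $d^{0.8}$ vertices of $\Gamma(v)$ are closed.

{\rm (c)} If $w_v(c)>0$, then $w_y(K(a,c))<\theta$ for every marked edge $vxy$. The sum of these numbers over the marked edges at $v$ with $c\in C(a)$ is at most $\ln d$.
\end{fact}

\begin{proof}
By (G4) and \eqref{param},
\begin{equation}\label{density}
\exp(3\ell_v+5S_t/\theta)\le D.
\end{equation}
Now (a) follows from (G2), (G3), $\Psi_v\le\psi_{e,v}$ and $\mu(K'(a,c))\le\kappa$. A closed vertex contributes at least $d^{0.3}$ to the sum in (G6), which gives (b). In (c), if $c\notin C(a)$ then $w_y(K(a,c))\le D\kappa<\theta$. For the other marked edges, $\Psi_v(c)\ge1/(2D^2)$ shows that each number is less than $\theta$ and that their sum is at most $\theta\ln(2D^2)$.
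\end{proof}

\subsection{One round of colouring}

Fix a $t$-good state with $t<t^*$, and write $h=h_t$. Unless stated otherwise, the words fresh, marked, open and closed refer to this state.

\begin{algorithm}\label{round}
Only Step 1 is random.

\noindent{\bf Step 1 (proposals).} Independently, each $v\in U$ {\em proposes} the colour $c$ with probability $\alpha w_v(c)$, and is {\em idle} with the remaining probability. Let $\tau_v$ be the outcome. The {\em value} of a vertex is its colour or its proposal. An idle vertex has no value.

\noindent{\bf Step 2 (heavy removals).} An open edge $e=vxy$ makes a {\em request} to $v\in U$ if $x,y$ have values $a,b$ and $ab$ is heavy. The request is {\em refused} if $w_v(K(a,b))>\theta$, or if $v$ is closed and $ab$ is critical. Put $H_{e,v}=K(a,b)$ if there is a request that is not refused, and $H_{e,v}=\emptyset$ otherwise. Let
$$H_v=\bigcup_{e\ni v}H_{e,v},\qquad r_v=\sum_{e\ni v}w_v(H_{e,v}),\qquad\ell'_v=\ell_v+\min\{r_v,1/4\}.$$
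By the definition of $g$ we have $\PP(c\in H_{e,v})\le\alpha g_{e,v}(c)$. So (G5) gives
\begin{equation}\label{rate}
\PP(c\in H_v)\le\alpha h,\qquad\E\,r_v\le1.1\alpha h.
\end{equation}
Apply Lemma \ref{rescale} to $w_v$ and $H_v$ with $q=\alpha h$, and put $w^*_v=w_v^{H_v}$.

\noindent{\bf Step 3 (colouring).} An edge $e$ {\em objects} to a proposing vertex $y\in e$ if its three vertices have values that form a bad triple, or if $e$ makes a refused request to a vertex other than $y$. A proposing vertex is {\em rejected} if some edge objects to it. Otherwise it is {\em accepted}, and is coloured with its proposal.

\noindent{\bf Step 4 (light removals).} For every $v\in U$, accepted or not, and every open edge $e=vxy$, make the following definitions.
\begin{itemize}
\item If exactly one of $x,y$ is coloured after Step 3, say $x$ with colour $a$, and $c\in C(a)$, put $\psi^*_{e,v}(c)=\max\{0,1-w^*_y(K(a,c))/\theta\}$. Otherwise put $\psi^*_{e,v}(c)=1$.
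\item If $x,y$ have colours $a,b$ after Step 3, $ab$ is light and $c\in K(a,b)$, put $Y_{e,v}(c)=0$. Otherwise put $Y_{e,v}(c)=\psi^*_{e,v}(c)$.
\item If $e$ makes a request to $v$ with values $a,b$, put $Z_{e,v}=C(a)\cup C(b)$. If it does not, but $e$ is marked and $\tau_v\in C(a)$, put $Z_{e,v}=C(a)$. Otherwise put $Z_{e,v}=\emptyset$.
\end{itemize}
The {\em record} $\mathcal R_v$ consists of $\tau_v$ and the list of edges making requests to $v$, with the values in those requests. It determines $w^*_v$ and $Z_v=\bigcup_eZ_{e,v}$. Put
$$X_{e,v}(c)=\frac{Y_{e,v}(c)}{\E[Y_{e,v}(c)\mid\mathcal R_v]}\quad\mbox{if }w_v(c)>0\mbox{ and }c\notin Z_{e,v},$$
and $X_{e,v}(c)=0$ otherwise. The denominator is positive by Lemma \ref{survive} below. With products over the open edges at $v$, let
$$\tilde w_v=w^*_v\prod_eX_{e,v},\qquad\Psi^*_v=\prod_e\psi^*_{e,v}.$$

\noindent{\bf Step 5 (cleaning).} For each $v$ that is still uncoloured, put $w'_v(c)=\tilde w_v(c)$ if $\Psi^*_v(c)\ge D^{-2}$, and $w'_v(c)=0$ otherwise. The new state has weights $w'_v$ and loads $\ell'_v$.
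\end{algorithm}

The girth is used as follows. For $v\in e$, let $R_j(v,e)$ be the set of vertices other than $v$ that can be reached from $v$ by a path of at most $j$ edges beginning with $e$. Since $F$ has girth at least $7$,
\begin{itemize}
\item[(I1)] for each vertex $v$, the sets $R_3(v,e)$ with $e\ni v$ are pairwise disjoint;
\item[(I2)] for each edge $e$, the sets $R_2(y,f)$ with $y\in e\cap f$ and $f\ne e$ are pairwise disjoint and do not meet $e$.
\end{itemize}
The request of $e=vxy$ to $v$ depends only on the values of $x$ and $y$. So for fixed $v$ the sets $H_{e,v}$ are independent of each other and of $\tau_v$. Both $w^*_y$ and the acceptance of $y$ depend only on the proposals in $\{y\}\cup\Gamma(y)$. Hence $Y_{e,v}$ depends only on $\tau_v$ and the proposals in $R_2(v,e)$.

By (I1), the functions $Y_{e,v}$ with $e\ni v$ are therefore independent given $\mathcal R_v$. Moreover, $\E[Y_{e,v}\mid\mathcal R_v]$ depends only on $\tau_v$ and on the part of the record that concerns $e$. Thus $X_{e,v}$ also depends only on $\tau_v$ and the proposals in $R_2(v,e)$.

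\subsection{Estimates for a single edge}

In this subsection $e=vxy$ is an open edge with $v,y\in U$. We write $\PP_v$ and $\E_v$ for probability and expectation given $\tau_v$, and $\E_e$ for expectation given the outcomes of Step 1 at all uncoloured vertices of $e$. Put
$$s_e=\begin{cases}w_y(K(a,\tau_v))&\mbox{if $e$ is marked and }\tau_v\in C(a),\\ 0&\mbox{otherwise.}\end{cases}$$
By Fact \ref{basic}(c),
\begin{equation}\label{ssum}
\sum_{e\ni v}s_e\le\ln d.
\end{equation}
By \eqref{markov}, a vertex proposes a colour forming a heavy pair with a given colour with probability at most $\alpha Dpd^{0.7}\le d^{-0.3}$. In particular, a given edge makes a request to a given vertex with probability at most $d^{-0.3}$.

\begin{lemma}\label{reject}
$\PP_v(y\mbox{ is rejected})\le\alpha(s_e+D^{-80})$.
\end{lemma}

\begin{proof}
Let $f=yzz'$ be an edge other than $e$, so that $v\notin f$. If $f$ is finished, then by (G1) it does not object to $y$. Suppose $f$ is open. Its values form a bad triple with probability at most $\alpha^2D^3p$.

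Consider a request of $f$ to $z$. If $f$ is marked, the requested set has $w_z$-weight less than $\theta$, by Fact \ref{basic}(c) applied to $y$. If $f$ is fresh, then by Markov's inequality a request of weight more than $\theta$ occurs with probability at most $\alpha^2D^3p/\theta$. Any other refusal needs $z$ to be closed and $\tau_y$ to form a critical pair with the value of $z'$. The latter has probability at most $\alpha Dp/\kappa$.

Now consider $e$ itself. A refused request always comes from a critical pair, since $D\kappa<\theta$. So $e$ objects to $y$ through a refusal with probability at most $2\alpha Dp/\kappa$. Its values form a bad triple with probability at most $\alpha(s_e+D\kappa)$ if $e$ is marked, and at most $2\alpha^2$ if $e$ is fresh.

By Fact \ref{basic}(b), the total is at most
$$3d\alpha^2D^3p/\theta+(d^{0.8}+2)\alpha Dp/\kappa+\alpha(s_e+D\kappa)+2\alpha^2\le\alpha(s_e+D^{-80}).$$
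\end{proof}

\begin{lemma}\label{heavy}
We always have $\E_e\,w^*_y\le1.1\,w_y$. If $e$ is marked, or if $e$ is fresh and $x$ is idle, then $\E_e\,w^*_y\le(1+\eta+4s_e)\,w_y$.
\end{lemma}

\begin{proof}
Let $H'=\bigcup_{f\ne e}H_{f,y}$. It is independent of the proposals in $e$. By Lemma \ref{rescale}(a), $\PP(H_{e,y}=\emptyset)\,\E\,w_y^{H'}\le w_y$. So by Lemma \ref{rescale}(c),
$$\E_e\,w^*_y\le\frac{1+3w_y(H_{e,y})}{1-d^{-0.3}}\,w_y.$$
We always have $w_y(H_{e,y})\le\theta$. If $e$ is marked then $w_y(H_{e,y})\le s_e+D\kappa$, and if $x$ is idle then $H_{e,y}=\emptyset$.
\end{proof}

The next lemma shows that the factors $\psi$ need no further compensation once they have been created.

\begin{lemma}\label{survive}
If $w_v(c)>0$ and $c\notin Z_{e,v}$, then
$$\E[Y_{e,v}(c)\mid\mathcal R_v]\ge\psi_{e,v}(c)\exp(-3\alpha g_{e,v}(c)/\theta).$$
\end{lemma}

\begin{proof}
Write $Y=Y_{e,v}(c)$ and $g=g_{e,v}(c)$. If $e$ makes a request to $v$ with values $a,b$, then $ab$ is heavy and $c\notin C(a)\cup C(b)$, so $Y=1$. Suppose it makes no request to $v$. Then
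\begin{equation}\label{cond}
\E[1-Y\mid\mathcal R_v]\le\frac{\E_v[1-Y]}{1-d^{-0.3}}.
\end{equation}
We consider three cases.

\medskip
{\bf Case 1.} $e$ is fresh.

If $x$ is accepted with colour $a$ and $y$ is not accepted, then $1-Y\le3w_y(K(a,c))/\theta$ by Lemma \ref{rescale}(b). The same holds with $x$ and $y$ exchanged. If both are accepted, then $Y=1$ unless their colours form a bad triple with $c$. If neither is accepted, then $Y=1$. So $\E_v[1-Y]\le(6\alpha/\theta+\alpha^2)g/4$. By \eqref{cond},
$$\E[Y\mid\mathcal R_v]\ge1-2\alpha g/\theta\ge\exp(-3\alpha g/\theta).$$

{\bf Case 2.} $e$ is marked and $c\notin C(a)$.

Here $Y=1$ unless $\tau_y\in K(a,c)=K'(a,c)$. So $\E_v[1-Y]\le\alpha g$, and we conclude as in Case 1.

\medskip
{\bf Case 3.} $e$ is marked and $c\in C(a)$.

Since $c\notin Z_{e,v}$, we have $\tau_v\notin C(a)$ and so $s_e=0$. Let $z=w_y(K(a,c))/\theta$. As $w_v(c)>0$, we have $\psi_{e,v}(c)=1-z$. If $y$ is not accepted, then $1-Y\le w^*_y(K(a,c))/\theta\le3z$. If $y$ is accepted, then $1-Y\le\one[\tau_y\in K(a,c)]$. We split according to whether $y$ is idle, rejected or accepted. By Lemmas \ref{heavy} and \ref{reject},
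$$\E_v[1-Y]\le(1-0.9\alpha)(1+\eta)z+3\alpha D^{-80}z+\alpha\theta z\le(1-\alpha/2)z.$$
By \eqref{cond}, $\E[Y\mid\mathcal R_v]\ge1-z=\psi_{e,v}(c)$.
\end{proof}

Since $Y_{e,v}\le\psi^*_{e,v}$, it follows that whenever $w_v(c)>0$,
\begin{equation}\label{Xbound}
X_{e,v}(c)\le\exp(3\alpha g_{e,v}(c)/\theta)\,\frac{\psi^*_{e,v}(c)}{\psi_{e,v}(c)}\le(1+\eta)\,\frac{\psi^*_{e,v}(c)}{\psi_{e,v}(c)}.
\end{equation}
Define $u_{e,y}=w^*_y\prod_{f\ne e}X_{f,y}$, where $f$ runs over the other open edges at $y$. Then
\begin{equation}\label{ubound}
u_{e,y}\le D^3w_y\qquad\mbox{and}\qquad\E_e\,u_{e,y}\le\E_e\,w^*_y.
\end{equation}
The first inequality follows from $w^*_y\le3w_y$, \eqref{Xbound}, (G3) and (G5). For the second, condition further on $\mathcal R_y$. This fixes $w^*_y$, and by (I2) the variables $X_{f,y}(b)$ with $f\ne e$ are then independent, each with mean $0$ or $1$. Also by (I2), if $e$ is fresh then $u_{e,x}$ and $u_{e,y}$ are independent given the proposals in $e$.

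We use these functions to define a substitute for the new value of $g_{e,v}(c)$. If neither $x$ nor $y$ is coloured after Step 3, put
$$\hat g_{e,v}(c)=4\sum_{a,b:\ (a,b,c)\text{ bad}}(u_{e,x}+\mu)(a)\,(u_{e,y}+\mu)(b).$$
If exactly one is, say $x$ with colour $a$, put
$$\hat g_{e,v}(c)=\kappa\one[c\in C(a)]+\sum_{b\in K'(a,c)}\frac{u_{e,y}(b)}{\psi_{e,y}(b)}.$$
If both are, put $\hat g_{e,v}(c)=0$. By \eqref{ubound} and Fact \ref{basic}(a), we always have $\hat g_{e,v}(c)\le D^5\kappa$. Also put
$$\Phi_y=\exp(\ell'_y/\theta)\,\one[y\mbox{ is not accepted}].$$
By (G4) and \eqref{param}, $\exp(\ell'_y/\theta)\le d^{1/3}$.

\begin{lemma}\label{decay}
{\rm (a)} $\E_v\,\hat g_{e,v}(c)\le(1-\alpha/2+5s_e)\,g_{e,v}(c)$.

{\rm (b)} $\E_v\,\Phi_y\le(1-\alpha/2+3s_e/\theta)\exp(2\alpha h/\theta)\exp(\ell_y/\theta)$.
\end{lemma}

\begin{proof}
(a) Write $g=g_{e,v}(c)$ and $\hat g=\hat g_{e,v}(c)$. Suppose first that $e$ is marked. Then $\hat g=0$ unless $y$ is idle or rejected. By \eqref{ubound} and Lemmas \ref{heavy} and \ref{reject},
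$$\E_v\,\hat g\le(1-0.9\alpha)(1+\eta+4s_e)g+\alpha(s_e+D^{-80})D^3g\le(1-\alpha/2+5s_e)g.$$

Now suppose that $e$ is fresh. By the conditional independence of $u_{e,x}$ and $u_{e,y}$, the event that $x$ and $y$ are both idle contributes at most $(1-0.9\alpha)^2(1+\eta)^2g$. The event that neither is accepted and at least one is rejected contributes at most $2\alpha D^{-80}D^6g$.

If $x$ is accepted with colour $a$ and $y$ is not accepted, then $\hat g\le(u_{e,y}+\mu)(K(a,c))$. This is because $\psi_{e,y}=1$ and $\kappa\one[c\in C(a)]\le\mu(K(a,c))$. So this event contributes at most
$$\sum_a\alpha w_x(a)\,(1.1w_y+\mu)(K(a,c))\le1.1\alpha g/4.$$
The same holds with $x$ and $y$ exchanged. The four contributions sum to at most $(1-\alpha)g$.

(b) Given $\tau_v$, the variables $w_y(H_{f,y})/\theta$ lie in $[0,1]$ and are independent of each other and of $\tau_y$. We have $\exp(z)\le1+1.8z$ on $[0,1]$. So by \eqref{rate}, the edges $f\ne e$ contribute a factor at most $\exp(2\alpha h/\theta)$ to $\E_v\exp(r_y/\theta)$. The edge $e$ contributes at most $1+2(s_e+D\kappa)/\theta$ if it is marked, and at most $1+2d^{-0.3}$ if it is fresh. Splitting according to whether $y$ is idle or rejected, we get
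$$\frac{\E_v\,\Phi_y}{\exp(\ell_y/\theta)}\le(1-0.9\alpha)\Bigl(1+\eta+\frac{2s_e}\theta\Bigr)\exp\Bigl(\frac{2\alpha h}\theta\Bigr)+\alpha(s_e+D^{-80})\exp\Bigl(\frac1{4\theta}\Bigr).$$
This gives (b).
\end{proof}

\subsection{Concentration}

Let $M=2d\,(1-\alpha/10)^t\exp(2S_{t+1}/\theta)$. By \eqref{param}, $M\ge dD^{-11}$.

\begin{lemma}\label{conc}
With positive probability, the following hold for every $v\in U$.
\begin{itemize}
\item[{\rm (P1)}] $r_v\le1/4$, and $r_v\le2\alpha h$ if $v$ is closed.
\item[{\rm (P2)}] At most $2d^{0.7}$ edges make a request to $v$.
\item[{\rm (P3)}] $|\tilde w_v(A)-w^*_v(A\setminus Z_v)|\le\xi$ for $A=\Omega$ and for all sets $A=K(a,c)$.
\item[{\rm (P4)}] $\sum_e\hat g_{e,v}(c)\le(1-\alpha/5)h$ for all $c$, where $e$ runs over the open edges at $v$.
\item[{\rm (P5)}] $\sum_{y\in\Gamma(v)\cap U}\Phi_y\le(1-\alpha/10)M$.
\end{itemize}
\end{lemma}

\begin{proof}
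Fix $v\in U$. Call a probability {\em negligible} if it is at most $\exp(-D)$.

The variable $r_v$ is a sum of independent terms in $[0,\theta]$. By \eqref{rate} and Lemma \ref{tools}(a),
$$\PP(r_v>1/4)\le(14\alpha h)^{1/(4\theta)}\le d^{-20}.$$
If $v$ is closed, then the terms are at most $D\kappa$, so $\PP(r_v>2\alpha h)$ is negligible. The requests to $v$ are independent and each has probability at most $d^{-0.3}$. So (P2) fails with negligible probability.

For (P3), fix $A$ and condition on $\mathcal R_v$. List the open edges at $v$, and write $X_i,Y_i$ for the functions belonging to the $i$th one. Let $\bar Y_i=\E[Y_i\mid\mathcal R_v]$. The sums
$$\sum_{c\in A\setminus Z_v}w^*_v(c)\prod_{j\le i}X_j(c),\qquad i=0,1,\dots,$$
form a martingale from $w^*_v(A\setminus Z_v)$ to $\tilde w_v(A)$. For $c\notin Z_v$ with $w_v(c)>0$, Lemma \ref{survive}, (G3) and (G5) give $\prod_{j\le i}\bar Y_j(c)\ge1/(3D^2)$. Also $w^*_v\le3D\mu$ and $0\le Y_j\le1$. So the $i$th step has size at most
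$$9D^3\sum_c\mu(c)\,|Y_i(c)-\bar Y_i(c)|.$$
The function $Y_i$ equals $1$ outside one set, which is either $K(a,b)$ with $ab$ light or $C(a)$. By \eqref{markov}, this set has measure at most $d^{-0.7}$. Hence each step has size at most $18D^3d^{-0.7}$. By Lemma \ref{tools}(b), a deviation of $\xi$ has probability at most $2\exp(-d^{0.02}/(648D^6))$, which is negligible.

For (P4) and (P5), condition on $\tau_v$. The variable $\hat g_{e,v}(c)$, and the variables $\Phi_y$ with $y\in e\setminus\{v\}$, then depend only on the proposals in $R_3(v,e)$. By (I1), the contributions of different edges are independent. By Lemma \ref{decay}(a), (G5) and \eqref{ssum},
$$\sum_e\E_v\,\hat g_{e,v}(c)\le(1-\alpha/2)h+10D\kappa\ln d\le(1-\alpha/3)h.$$
The terms are at most $D^5\kappa$, and $\alpha^2h/(D^5\kappa)\ge D^{700}$. By Lemma \ref{tools}(a) with $\gamma=\alpha/10$, the inequality in (P4) fails for a given $c$ with negligible probability. In the same way, Lemma \ref{decay}(b), (G6) and \eqref{ssum} give
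$$\sum_y\E_v\,\Phi_y\le(1-\alpha/2)M+6\theta^{-1}d^{1/3}\ln d\le(1-\alpha/3)M.$$
Each edge contributes at most $2d^{1/3}$, so (P5) fails with negligible probability.

There are at most $d^6+1$ sets $A$ and there are $d^3$ colours. So one of (P1)--(P5) fails at $v$ with probability at most $d^{-10}$. This event depends only on the proposals within distance $3$ of $v$. It is therefore mutually independent of all but at most $2(2d)^6$ of the other such events, and Lemma \ref{tools}(c) applies.
\end{proof}

\begin{lemma}\label{step}
If {\rm (P1)--(P5)} hold for every $v\in U$, then Algorithm \ref{round} produces a $(t+1)$-good state.
\end{lemma}

\begin{proof}
We mark quantities of the new state with a prime. By Step 3, no fully coloured edge is bad. Let $v$ be a vertex that is still uncoloured. Note that $w'_v$ vanishes wherever $w_v$ does.

Suppose $vxy$ is newly finished, with colours $a,b$ on $x,y$. If $ab$ is light, then $Y_{vxy,v}$ vanishes on $K(a,b)$. If $ab$ is heavy, then the edge made a request to $v$. It was not refused, since at least one of $x,y$ was accepted. So $w^*_v$ vanishes on $K(a,b)$. This proves (G1).

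By (P1), $\ell'_v=\ell_v+r_v$. If $v$ was not closed, then $\ell'_v\le0.3\,\theta\ln d+1/4$. If it was closed, then $\ell'_v\le\ell_v+2\alpha h$. This proves (G4), and hence \eqref{density} holds in the new state. Property (G6) is (P5).

By Lemma \ref{rescale}(b), \eqref{Xbound} and (G5), for $w_v(c)>0$ we have
$$\tilde w_v(c)\le\exp(3r_v+2\alpha h+3\alpha h/\theta)\,\frac{\Psi^*_v(c)}{\Psi_v(c)}\,w_v(c).$$
So by (G3), for all $c$,
\begin{equation}\label{tilde}
\tilde w_v(c)\le\exp(3\ell'_v+5S_t/\theta+4\alpha h/\theta)\,\Psi^*_v(c)\,\mu(c).
\end{equation}

We next prove (G2). By (P1) and Lemma \ref{rescale}(d), $w^*_v(\Omega)=w_v(\Omega)$. By (G5), at most $h/\kappa$ marked edges at $v$ satisfy $\tau_v\in C(a)$. With (P2) and \eqref{markov}, this gives
$$w^*_v(Z_v)\le(4d^{0.7}+h/\kappa)\cdot3Dp/\kappa\le\xi.$$
So by (P3), $w_v(\Omega)-2\xi\le\tilde w_v(\Omega)\le w_v(\Omega)+\xi$. A colour $c$ that loses weight in Step 5 had $w_v(c)>0$ and now has $w'_v(c)=0$. By \eqref{tilde} and \eqref{density}, it loses at most $D^{-1}\mu(c)$. This proves (G2).

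Now let $w'_v(c)>0$, so that $\Psi^*_v(c)\ge D^{-2}$. Let $e=vxy$ be marked in the new state, with $c\in C(a)$. By (P3) at $y$, we have $w'_y(K(a,c))\le w^*_y(K(a,c))+\xi$. Since $\psi^*_{e,v}(c)\ge D^{-2}$,
\begin{equation}\label{sync}
\psi'_{e,v}(c)\ge\psi^*_{e,v}(c)-\xi/\theta\ge(1-\xi D^2/\theta)\,\psi^*_{e,v}(c).
\end{equation}
By (P4) there are at most $h/\kappa$ such edges, and on all other edges both factors equal $1$. As $2\xi D^2/(\theta\kappa)\le\alpha$, we obtain
$$\Psi'_v(c)\ge\exp(-\alpha h)\,\Psi^*_v(c)\ge1/(2D^2).$$
Together with \eqref{tilde}, this proves (G3).

Finally, let $e\ni v$ be open in the new state, and let $y\ne v$ be an uncoloured vertex of $e$. We have $w'_y\le u_{e,y}X_{e,y}$. By \eqref{Xbound} and \eqref{sync}, both applied to $y$,
$$\bar w'_{e,y}\le(1+\eta)^2\,u_{e,y}/\psi_{e,y}.$$
Hence $g'_{e,v}\le(1+\eta)^4\hat g_{e,v}$. Since $(1+\eta)^4(1-\alpha/5)\le1-\alpha/10$, (P4) gives (G5).
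\end{proof}

\noindent{\bf Proof of Theorem \ref{hom}.} The state with $U=V(F)$, $w_v=\mu$ and $\ell_v=0$ is $0$-good, since $g_{e,v}\le16p$ in it. By Lemmas \ref{conc} and \ref{step}, there is a $t^*$-good state. By (G6) and \eqref{param}, each uncoloured vertex of this state lies in at most $dD^{-9}$ open edges.

Colour the vertices $v\in U$ independently, according to the distributions $w_v/w_v(\Omega)\le2D\mu$. By (G1), no finished edge becomes bad. An open edge becomes bad with probability at most $8D^3p$. This event is mutually independent of all but at most $3dD^{-9}$ of the others. Since $96pd\,D^{-6}\le1$, Lemma \ref{tools}(c) gives a colouring with no bad edge. Composing it with $\varphi$ gives a homomorphism from $F$ to $G$. \qed

\section{Related Tur\'an densities}

\noindent{\bf Proof of Theorem \ref{main}.} Part (a) follows from Theorem \ref{hom} and Fact \ref{blowup}.

For (b), we use a theorem of Bollob\'as \cite{Bol}: for all large $d$ and every $g$, there is a graph $J$ of maximum degree at most $d$ and girth at least $g$ with $\chi(J)\ge d/(2\ln d)$. Form $F$ by adding a new vertex to each edge of $J$, using different vertices for different edges. Then $F$ has maximum degree at most $d$ and girth at least $g$. Let $m=\chi(J)-1$. A homomorphism from $F$ to $K^3_m$ would be a proper $m$-colouring of $J$, so there is none. By Fact \ref{blowup},
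$$\pi(F)\ge3!\lambda(K^3_m)\ge1-\frac3m\ge1-\frac{7\ln d}d.$$
\qed

\medskip
The upper bound passes to expansions. For $r\ge3$, let $F^{(r)}$ be the $r$-graph obtained from a $3$-graph $F$ by adding $r-3$ new vertices to each edge, using disjoint sets for different edges.

\begin{coro}
If $d\ge d_0$ and $F$ is a $3$-graph of maximum degree at most $d$ and girth at least $7$, then $\pi(F^{(r)})\le1-\beta\ln d/d$ for every $r\ge3$.
\end{coro}

\begin{proof}
Let $G$ be an $r$-graph with $r!\lambda(G)\ge1-\beta\ln d/d$, and let $G'$ consist of the triples that lie in an edge of $G$. If $r$ independent samples from a weight vector form an edge of $G$, then the first three form an edge of $G'$. So $3!\lambda(G')\ge r!\lambda(G)$, and $F\to G'$ by Theorem \ref{hom}. This homomorphism extends edge by edge to one from $F^{(r)}$ to $G$. Now apply Fact \ref{blowup}.
\end{proof}

\section{Concluding remarks}

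We have not proved the analogue of Theorem \ref{main} for general $r$-graphs with $r\ge4$, although we expect it to hold. In a $3$-graph, a critical pair of colours on an edge constrains only the one remaining vertex. For $r\ge4$ it can leave a constraint of constant density between several uncoloured vertices. A large removal at one of them may then force a large removal at another, and Lemma \ref{rescale} does not control such chains.

The cases of girth $4$, $5$ and $6$ also remain open. By the example in Section 1, girth $4$ would be the best possible hypothesis, and it would match Johansson's theorem for graphs. We have made no attempt to optimize $\beta$.

\begin{thebibliography}{99}

\bibitem{AKPSS} M. Ajtai, J. Koml\'os, J. Pintz, J. Spencer and E. Szemer\'edi, Extremal uncrowded hypergraphs, {\em J. Combin. Theory Ser. A} 32 (1982), 321--335.

\bibitem{AS} N. Alon and J. Spencer, {\em The Probabilistic Method}, 4th ed., Wiley, 2016.

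\bibitem{Bol} B. Bollob\'as, Chromatic number, girth and maximal degree, {\em Discrete Math.} 24 (1978), 311--314.

\bibitem{BIJ} A. Brandt, D. Irwin and T. Jiang, Stability and Tur\'an numbers of a class of hypergraphs via Lagrangians, {\em Combin. Probab. Comput.} 26 (2017), 367--405.

\bibitem{BS} W. G. Brown and M. Simonovits, Digraph extremal problems, hypergraph extremal problems, and the densities of graph structures, {\em Discrete Math.} 48 (1984), 147--162.

\bibitem{DP} M. Delcourt and L. Postle, Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings, arXiv:2204.08981.

\bibitem{FSSTZ} J. Fox, M. Sankar, M. Simkin, J. Tidor and Y. Zhou, Ramsey and Tur\'an numbers of sparse hypergraphs, arXiv:2401.00359.

\bibitem{FR} P. Frankl and V. R\"odl, Hypergraphs do not jump, {\em Combinatorica} 4 (1984), 149--159.

\bibitem{FM} A. Frieze and D. Mubayi, Coloring simple hypergraphs, {\em J. Combin. Theory Ser. B} 103 (2013), 767--794.

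\bibitem{HK} D. Hefetz and P. Keevash, A hypergraph Tur\'an theorem via Lagrangians of intersecting families, {\em J. Combin. Theory Ser. A} 120 (2013), 2020--2038.

\bibitem{Ili} F. Iliopoulos, Improved bounds for coloring locally sparse hypergraphs, arXiv:2004.02066.

\bibitem{JPW} T. Jiang, Y. Peng and B. Wu, Tur\'an numbers of extensions of some sparse hypergraphs via Lagrangians, arXiv preprint, September 2016.

\bibitem{Joh} A. Johansson, Asymptotic choice number for triangle free graphs, DIMACS technical report, 1996.

\bibitem{KK} R. J. Kang and T. Kelly, Colourings, transversals and local sparsity, arXiv:2003.05233.

\bibitem{Kee} P. Keevash, Hypergraph Tur\'an problems, in {\em Surveys in Combinatorics 2011}, Cambridge University Press, 83--140.

\bibitem{Kim} J. H. Kim, On Brooks' theorem for sparse graphs, {\em Combin. Probab. Comput.} 4 (1995), 97--132.

\bibitem{Mub} D. Mubayi, A hypergraph extension of Tur\'an's theorem, {\em J. Combin. Theory Ser. B} 96 (2006), 122--134.

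\bibitem{NY} S. Norin and L. Yepremyan, Tur\'an numbers of extensions, {\em J. Combin. Theory Ser. A} 155 (2018), 476--492.

\bibitem{ST} A. Sanitt and J. Talbot, The density Tur\'an problem for hypergraphs, arXiv:2108.13709.

\end{thebibliography}

\end{document}
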